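# Completeness of the Gaudin Bethe ansatz beyond vector representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Mukhin and Varchenko proved that the Gaudin Bethe ansatz is complete in $V_\lambda\otimes V_{\omega_1}^{\otimes n}$ for classical Lie algebras and generic evaluation points. We replace the vector representations by arbitrary finite-dimensional irreducible modules at arbitrary distinct points, and prove completeness for all $\lambda$ outside a hypersurface. The hypersurface cannot be removed. We also prove, in all classical types, the completeness conjectures for the trigonometric Gaudin model and the shift of argument algebra. Finally, for minuscule factors of any simple Lie algebra and generic points, we prove completeness for every $\lambda$.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra with Cartan subalgebra $\mathfrak h$, simple roots $\alpha_i$ and Weyl group $W$. Put $w\cdot\mu=w(\mu+\rho)-\rho$. Let $V_\mu$ be the irreducible module of dominant integral highest weight $\mu$. *Generic* means: in a nonempty Zariski-open set.

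Fix distinct points $z_k\in\mathbb C$, weights $\mu_k$, and a *twist* $\chi\in\mathfrak h^*$. Take variables $t_1,\dots,t_l$, each with a simple root $\beta_a$ as its *colour*. The Bethe equations are
$$G_a(t):=(\chi,\beta_a)+\sum_k\frac{(\mu_k,\beta_a)}{t_a-z_k}-\sum_{b\ne a}\frac{(\beta_a,\beta_b)}{t_a-t_b}=0. \tag{1}$$
Terms with zero numerator are omitted, and all other denominators must be nonzero. Solutions are taken up to colour-preserving permutations. The *weight* of a solution is $\sum\mu_k-\sum\beta_a$. A solution is *nondegenerate* if the Jacobian matrix of (1) is invertible there.

The value $\mathbb B(t)\in\bigotimes V_{\mu_k}$ of the Schechtman–Varchenko weight function [SV] at a solution is its *Bethe vector*. Bethe vectors are joint eigenvectors of the Gaudin algebra [RV, FFRe, FFT], and for $\chi=0$ they are singular. For $\chi=0$, we call the Bethe ansatz *complete* if the Bethe vectors of the nondegenerate solutions form a basis of $\operatorname{Sing}\bigotimes V_{\mu_k}$.

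### Previous results

To my knowledge, the best previous results are the following. Completeness holds at generic points for:

- arbitrary $\mathfrak{sl}_2$-modules [RV];
- products of first and last fundamental $\mathfrak{sl}_{r+1}$-modules, and of fundamental $\mathfrak{sl}_4$-modules [MV2];
- $V_\lambda\otimes V_{k\omega_1}$ in type A with generic weights [MV3];
- $V_\lambda\otimes V_{\omega_1}^{\otimes n}$ in classical types [LMV], and its analogue for the 7-dimensional module of $G_2$ [LM].

For arbitrary modules, the spectrum is described by monodromy-free opers [MTV, FFRy, R, L]. This does not give completeness, because an oper need not come from a solution of (1). Indeed, completeness is false in general [MV3].

### New results

In Theorems 1 and 2, $\mathfrak g$ has type A, B, C or D, the dominant integral weights $\mu_1,\dots,\mu_n$ are arbitrary, and $V=V_{\mu_1}\otimes\dots\otimes V_{\mu_n}$. The distinct points $z_0,\dots,z_n$ are also arbitrary. The weight $\lambda$ is placed at $z_0$.

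**Theorem 1.** *There is a nonzero polynomial $D$ on $\mathfrak h^*$, depending on these data, such that the Bethe ansatz is complete in $V_\lambda\otimes V$ for every dominant integral $\lambda$ with $D(\lambda)\neq0$.*

**Theorem 2.** *Let $\nu$ be a weight of $V$.*

*(a) For generic $\chi$, the Bethe vectors of the nondegenerate solutions of (1) of weight $\nu$, with marked points $z_1,\dots,z_n$, form a basis of $V[\nu]$.*

*(b) For $\chi=0$ and generic $\lambda\in\mathfrak h^*$, all solutions of weight $\lambda+\nu$ are nondegenerate. The values at these solutions of the weight function of $V$ form a basis of $V[\nu]$.*

For $n=1$, part (a) is the conjecture stated after Theorem A in [FFRy]. Part (b) is the expectation stated in [MV4, §5.1] for the trigonometric Gaudin model. We do not prove these two theorems in exceptional types.

**Theorem 3.** *Let $\mathfrak g$ be any simple Lie algebra and $\lambda$ any dominant integral weight. Suppose each $V_{\mu_k}$ is minuscule or is the vector representation of type B. Then the Bethe ansatz is complete in $V_\lambda\otimes V_{\mu_1}\otimes\dots\otimes V_{\mu_n}$ for generic $z_0,\dots,z_n$.*

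This contains the completeness theorem of [LMV], whose two-point type B solutions we use. It adds all fundamental modules of type A, all spin and half-spin modules, and the minuscule modules of $E_6$ and $E_7$.

**Sharpness.** By [MV3, §1], completeness fails for the $\mathfrak{sl}_3$-module $V_{(m_1,m_2)}\otimes V_{k\omega_1}$ if $m_i\ge1$, $k\ge2$ and $(2m_1+m_2)^2+k(4m_1-m_2^2)=0$. For $k=2$ this is the Pell equation $(m_2-2m_1)^2=8m_1(m_1+1)$, with solutions $(1,6),(8,40),(49,238),\dots$. So the condition $D(\lambda)\ne0$ cannot be replaced by "$\lambda$ is sufficiently dominant", and Theorem 3 already fails for $S^2\mathbb C^3$.

**Method.** For one marked point, the oper theorem supplies the right number of candidate solutions. We must show that their roots avoid the marked point and do not collide. The first assertion follows from a count of real zeros (§§4–5). For the second (§6), a collision point would be homogeneous of degree $-1$ in $\chi$, so it would escape to infinity along a hypersurface. We show that escaping roots do not collide. Theorem 3 has an independent variational proof (§8).

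## 2. Preliminaries on Bethe vectors

Let $S$ be the tensor product Shapovalov form.

**Lemma 4.** *(a) For any $\chi$, Bethe vectors of distinct solutions are orthogonal, and $S(\mathbb B(t),\mathbb B(t))\ne0$ exactly when $t$ is nondegenerate. In particular, Bethe vectors of nondegenerate solutions are linearly independent.*

*(b) Let $\chi=0$. If the Bethe ansatz is complete, every solution of dominant weight is nondegenerate. If the singular space of some weight is one-dimensional, every solution of that weight is nondegenerate.*

*Proof.* Write $G=\mathrm{const}+\sum_jm_j\nabla\ell_j/\ell_j$, where the $\ell_j$ are the denominators in (1). The function $\mathbb B$ is regular off the zeros of the $\ell_j$, since its other residues involve $[F_i,F_j]=0$ or $F_iv_{\mu_k}=0$. Put
$$M(t,t')=\sum_j m_j\frac{\nabla\ell_j\,\nabla\ell_j^{\,T}}{\ell_j(t)\ell_j(t')}.$$
Varchenko's formula [V1, §§4.1, 5], rewritten by the Cauchy–Binet formula, is the identity of rational functions
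$$S(\mathbb B(t),\mathbb B(t'))=c\sum_\sigma\det M(t,\sigma t'),$$
where $c\ne0$ and $\sigma$ runs over the colour-preserving permutations. Now $M(t,t')(t-t')=G(t')-G(t)$, and $-M(t,t)$ is the Jacobian matrix. This proves (a).

For $\chi=0$, solutions of dominant weight are isolated [MV1, Lemma 2.1], and isolated solutions have nonzero Bethe vectors [V2]. The form $S$ is nondegenerate on each singular weight space. So (b) follows from (a). ∎

We also use the following **openness principle**: the parameters for which (1) has at least $d$ nondegenerate solutions with given colours form a Zariski-open set. Indeed, the variety of $d$-tuples of distinct nondegenerate solutions is étale over the parameter space.

## 3. Opers with one marked point

In §§3–6 we allow $\mathfrak g$ to be semisimple. All assertions reduce to its simple factors.

Let $G^\vee$ be the adjoint group of the Langlands dual algebra. Its Cartan subalgebra is $\mathfrak h^*$, and its Chevalley generators satisfy $[e_i,f_i]=\alpha_i$. Let $B_\pm$ be its standard Borel subgroups and $N_+\subset B_+$ the unipotent radical. Put $p=\sum f_i$.

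An *oper* is an $N_+$-gauge class of connections $\partial+p+v(x)$ with $v(x)\in\mathfrak b_+$. We identify it with its canonical representative in the Kostant slice, whose coefficients are differential polynomials in $v$; see [F].

For an $\mathfrak h^*$-valued function $u$, put $\nabla_u=\partial+p-u$, and let $[u]$ be its oper. For constant $u$ we have $[u]=\pi(-u)$, where $\pi:\mathfrak h^*\to\mathfrak h^*/W$. The expression $q(u)=(u,u)-2(\rho,u')$ is a linear function of $[u]$. A direct computation gives
$$e^{ge_i}\nabla_ue^{-ge_i}=\nabla_{u-g\alpha_i}-\bigl(g'+g^2-g\langle u,\alpha_i^\vee\rangle\bigr)e_i. \tag{2}$$

Let $\mathrm{Op}(\chi,\mu)$ be the scheme of opers that are polynomial in $1/x$, take the value $[\chi]$ at $\infty$, have a regular singularity with residue $\pi(-\mu-\rho)$ at $0$, and have trivial monodromy. The conditions at $0$ are algebraic. They say that the oper can locally be brought to the form
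$$\partial+\sum_i x^{\langle\mu,\alpha_i^\vee\rangle}f_i+v(x),\qquad v\in\mathfrak b_+[[x]]; \tag{3}$$
see [FFRy, §2.3].

By [FFRy, Corollary 3], for regular $\chi$ the shift of argument algebra acts cyclically on $V_\mu$, and its image is the coordinate ring of $\mathrm{Op}(\chi,\mu)$. (The sign convention for $\chi$ is immaterial.) This construction is defined over $\mathbb R$, and the algebra acts by $S$-symmetric operators [L, §2.5]. Hence for real $\chi$ the oper coordinates act by real symmetric matrices. We obtain:

**(O)** *For regular $\chi$, the scheme $\mathrm{Op}(\chi,\mu)$ is finite. For real regular $\chi$, it is reduced and consists of $\dim V_\mu$ real points.*

### Formal expansions at infinity

**Lemma 5.** *Let $u,\tilde u\in\chi+x^{-1}\mathfrak h^*[[x^{-1}]]$.*

*(a) If $[u]=[\tilde u]$, the leading coefficient of $u-\tilde u$ lies in the span of the roots orthogonal to $\chi$. The same holds for a first-order variation of $u$ that fixes $\chi$ and $[u]$.*

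*(b) If $(\chi,\alpha_i)\ne0$, there is a series $s_iu+O(x^{-2})$ with oper $[u]$.*

*(c) If $\chi$ is orthogonal to exactly one positive root $\alpha$, and $[u]=[\chi]$, then the coefficient of $1/x$ in $u$ is $0$ or $-\alpha$.*

*Proof.* (a) Differentiation raises the order in $1/x$. So a leading term $\xi x^{-k}$ of the difference changes the oper by $-d\pi_{-\chi}(\xi)x^{-k}+O(x^{-k-1})$. The kernel of $d\pi_{-\chi}$ is the stated span.

(b) This is the reproduction procedure of [MV4]. Solve $g=\langle u,\alpha_i^\vee\rangle-g'/g$ recursively and apply (2).

(c) By (b) and induction on the height of $\alpha$, we may assume $\alpha=\alpha_i$. Write $u=\chi+\zeta-g\alpha_i$ with $\zeta\perp\alpha_i$. By (2), $\nabla_u$ is equivalent to $\partial+p-\chi-\zeta+be_i$, where $b=g'+g^2$.

For constants $(\zeta,b)$, the oper of this connection is $\pi(-\chi-\zeta+\sqrt b\,\alpha_i)$. This map has invertible differential at $(0,0)$, because the stabilizer of $\chi$ is $\{1,s_i\}$. The leading-term argument of (a) now gives $\zeta=b=0$. So $g=0$ or $g=1/(x-t)$ for some $t$. ∎

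### Admissible functions

Call a rational function $u=\chi+\sum_t\gamma_t/(x-t)$ *admissible* if $[u]$ is holomorphic on $\mathbb C^\times$ and has trivial monodromy.

At a pole with residue $\gamma$, the connection $\nabla_u$ is equivalent to a Fuchsian connection with residue $p-\gamma-\rho$. This is a regular element. Trivial monodromy makes it semisimple and integral, so $\gamma\in W\cdot\mu$ for a unique dominant integral $\mu$. By (3), the oper is holomorphic at the pole exactly when $\mu=0$. Thus an admissible function has the form
$$u=\chi+\frac\mu x-\sum_i\alpha_i\frac{y_i'}{y_i},$$
where the $y_i$ are monic polynomials, $\gamma_0\in W\cdot\mu$, and $\gamma_t\in W\cdot0$ for $t\ne0$. We say that $u$ has *type* $(\chi,\mu)$. The residue $\gamma_0$ is dominant if and only if it equals $\mu$, that is, if and only if all $y_i(0)\ne0$.

**Lemma 6.** *For regular $\chi$, the map $u\mapsto[u]$ is a bijection from admissible functions of type $(\chi,\mu)$ to points of $\mathrm{Op}(\chi,\mu)$. These functions satisfy $\sum(\deg y_i)\alpha_i\le\mu-w_0\mu$, and they are real if $\chi$ is real.*

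*Proof.* Injectivity is Lemma 5(a). Reality follows from injectivity and (O).

Let $\nabla\in\mathrm{Op}(\chi,\mu)$. At $\infty$ it has a pole of order two with regular semisimple leading term. Its monodromy is therefore conjugate to $S_-S_+T$, where the Stokes multipliers $S_\pm$ lie in opposite maximal unipotent subgroups and the formal monodromy $T$ lies in the corresponding torus [B, §2]. Since the monodromy is trivial, $S_\pm=T=1$.

Hence the formal solution converges, and there is a fundamental solution $g(x)e^{x\chi}$ with $g$ single-valued and meromorphic at $\infty$. The singularity at $0$ is regular, so $g\in G^\vee(\mathbb C(x))$.

Write its Bruhat decomposition as $g=n\dot wb$, with $n\in N_+(\mathbb C(x))$ and $b\in B_-(\mathbb C(x))$. The connection matrix of $n^{-1}\nabla n$ lies in both $p+\mathfrak b_+$ and $\mathrm{Ad}_{\dot w}\mathfrak b_-$. So $w=1$ and $n^{-1}\nabla n=\nabla_u$, where $u=\chi+h'h^{-1}$ and $h$ is the torus part of $b$. This $u$ is admissible.

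Finally, write $u=\chi+\nu/x+\cdots$ at $\infty$. By Lemma 5(a,b), the admissible function of type $(w_0\chi,\mu)$ with the same oper is $w_0\chi+w_0\nu/x+\cdots$. Thus $w_0\nu\le\mu$, which gives the degree bound. ∎

We will use three operations.

*Scaling.* The map $u(x)\mapsto su(sx)$ preserves admissibility and multiplies $\chi$ by $s$.

*Restriction.* For a set $I$ of nodes, let $\mathfrak g_I$ be the corresponding semisimple algebra. A superscript $I$ denotes orthogonal projection to the span of its roots. For admissible $u$, the connection $\nabla_{u^I}$ is a quotient of $\nabla_u$, so it has trivial monodromy. Suppose $t\ne0$ is not a root of any $y_k$ with $k\notin I$. Then $\gamma_t=w\cdot0$ with $w\in W_I$, so $[u^I]$ is holomorphic at $t$.

*Limits.* Given a sequence with convergent twists and bounded degrees, we pass to a subsequence along which all roots converge in $\mathbb P^1$. The functions then converge locally uniformly off a finite set, and roots tending to $\infty$ disappear. Trivial monodromy passes to the limit. So does holomorphy of the oper on an open set, by the maximum principle. In particular, a limit of admissible functions with a given $\mu$ is admissible with the same $\mu$.

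We may also recentre at points $t_\epsilon\to\infty$. If $u_\epsilon$ has type $(\chi_\epsilon,\mu)$ and $\chi_\epsilon\to\chi_0$, a limit of $u_\epsilon(x+t_\epsilon)$ satisfies
$$v=\chi_0-\sum_i\alpha_i\frac{\bar y_i'}{\bar y_i},\qquad [v]=[\chi_0], \tag{4}$$
because $[v]$ is entire and bounded.

## 4. A count of real zeros

Consider a space of functions of dimension $m\ge2$,
$$\mathcal F=\mathbb Ce^{-x}P_-\oplus U\oplus\mathbb Ce^xP_+,$$
where $P_\pm\ne0$ and a basis of $U$ lie in $x^s\mathbb R[x,x^{-1}]$ for some real $s$. Let $o_1<\dots<o_m$ be the orders at $0$ of the nonzero elements of $\mathcal F$. Let $d_1<\dots<d_{m-2}$ be the degrees of the nonzero elements of $U$. Put
$$\delta=\deg P_++\deg P_-+\sum d_a-\sum o_a+2m-3.$$
Let $U_j\subset U$ be the subspace of degree at most $d_j$, with $U_0=0$. For $1\le j<m$ put $\mathcal F_j=\mathbb Ce^{-x}P_-\oplus U_{j-1}$. Call $j$ *bad* if $\mathcal F_j$ contains a nonzero element of order at least $o_{j+1}$. If $j$ is not bad, the orders of $\mathcal F_j$ are $o_1,\dots,o_j$.

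**Lemma 7.** *We have $\delta\ge0$. If $\delta=0$, no index is bad. If $\delta=1$, no two bad indices differ by $2$ or more.*

*Proof.* Multiplying by a power of $x$ does not change $\delta$. So assume $o_1=0$. Then $P_\pm$ and the elements of $U$ are polynomials. Write
$$e^{\pm x}P_\pm=\sum_{k\ge0}(\pm1)^kQ_\pm(k)\frac{x^k}{k!},$$
where $Q_\pm$ are real polynomials with $\deg Q_\pm=\deg P_\pm$.

Put $A(k)=\#\{a:o_a\le k\}$ and $B(k)=\#\{a:d_a<k\}$. Consider the linear map on $\mathcal F$ that reads the coefficients of $x^k,\dots,x^{k'}$. It kills the elements of order greater than $k'$ and the elements of $U$ of degree less than $k$. These two subspaces intersect in zero, so its rank is at most $A(k')-B(k)$. In particular,
$$A(k)=B(k)\ \Longrightarrow\ Q_+(k)=Q_-(k)=0. \tag{5}$$

For an integer $k\ge0$, put $h_k=A(k+1)-B(k)\ge0$. Let $Z_k$ count the zeros of $Q_+Q_-$ on $[k,k+1]$ with multiplicity, giving endpoint zeros half weight. We claim that
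$$\Delta_k:=Z_k+h_k-2\ge0.$$
If $h_k=0$, both polynomials vanish at both endpoints. If $h_k=1$, the rank bound gives
$$Q_+(k)Q_-(k+1)=-Q_+(k+1)Q_-(k).$$
Then either $Q_+Q_-$ has opposite signs at the endpoints, or both sides vanish and there are two endpoint zeros. This proves the claim.

Let $\Delta_{-1}$ be half the multiplicity of $0$ as a zero of $Q_+Q_-$. We have
$$\sum_{k\ge0}(2-h_k)=\sum_{a\ge2}(o_a-1)-\sum_a(d_a+1)=\deg(Q_+Q_-)-\delta.$$
Hence $\sum_{k\ge-1}\Delta_k\le\delta$, and $\delta\ge0$. It now suffices to prove that each bad $j$ satisfies
$$\sum_{k=o_j-1}^{o_{j+1}-1}\Delta_k\ge1, \tag{6}$$
because these ranges are disjoint for indices that differ by at least $2$.

Set $d_0=-1$ and $d_{m-1}=\infty$. If $d_{j-1}\ge o_{j+1}-1$, then $h_{o_{j+1}-1}\ge3$ and (6) holds. Otherwise, an element of $\mathcal F_j$ witnessing badness is not in $U_{j-1}$. Therefore $Q_-(k)=0$ for all integers $k$ with $d_{j-1}<k<o_{j+1}$. Put
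$$a=\max(o_j,d_{j-1}+1),\qquad b=\min(o_{j+1}-1,d_j).$$
We have $o_j\le d_j$, since $U_j$ has $j$ distinct orders when $j\le m-2$. Thus $a\le b$ and $Q_-(a)=Q_-(b)=0$.

If $b=o_{j+1}-1$, then $h_b=2$ and $Z_b\ge\frac12$. Otherwise $h_b=1$ and (5) applies at $b+1$, so $Z_b\ge\frac32$. In both cases $\Delta_b\ge\frac12$.

If $j=1$, then $a=0$ and $\Delta_{-1}\ge\frac12$. If $j>1$ and $a=d_{j-1}+1$, then $h_{a-1}=2$ and $Z_{a-1}\ge\frac12$. Otherwise $h_{a-1}=1$ and (5) applies at $a-1$, so $Z_{a-1}\ge\frac32$. In all cases $\Delta_{a-1}\ge\frac12$, and (6) follows. ∎

## 5. Roots avoid the marked point

Let $\mathfrak g$ be simple and classical. Let $\eta_1,\dots,\eta_N$ be the weights of the standard representation of the dual algebra, listed from lowest to highest. For $\mathfrak{so}_{2r}$ we assume $r\ge4$ and order the middle pair arbitrarily. Define a dominant element $\chi_0$ by
$$(\eta_1(\chi_0),\dots,\eta_N(\chi_0))=(-1,0,\dots,0,1),$$
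and put $I=\{i:(\chi_0,\alpha_i)=0\}$.

**Lemma 8.** *Let $u$ be real and admissible, with $u=\chi_0+\nu/x+\cdots$ at infinity. If $\nu^I$ is dominant for $\mathfrak g_I$, then $\gamma=\operatorname{Res}_0u$ is dominant.*

*Proof.* Put $u_a=\eta_a(u)$. In a suitably scaled real weight basis, flat sections of $\nabla_u$ in the standard representation satisfy
$$(\partial-u_a)\psi_a=\psi_{a+1},\qquad\psi_{N+1}=0.$$
For $\mathfrak{so}_{2r}$, the three middle equations are instead
$$(\partial-u_{r-1})\psi_{r-1}=\psi_r+\psi_{r+1},\qquad(\partial-u_r)\psi_r=(\partial+u_r)\psi_{r+1}=\psi_{r+2}.$$

Put $E_a=\exp\int u_a$. The monodromy in this representation is scalar and equals that of each $E_a$. There is a basis of flat sections $\psi^{(k)}$ such that $\psi^{(k)}_a=0$ for $a>k$, $\psi^{(k)}_k=E_k$, and all components lie in $E_k\mathbb C(x)$. To see this, solve the equations from the top down. Each step integrates a function in $e^{cx}\mathbb C(x)$ whose primitive $\psi_a/E_a$ is single-valued. Such a function has a primitive in $e^{cx}\mathbb C(x)$.

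Let $\mathcal F$ be the space of first components $\psi_1$. The first component is invariant under $N_+$, so it has no poles in $\mathbb C^\times$. Thus $\mathcal F$ has the form considered in §4, with $U$ spanned by $\psi_1^{(2)},\dots,\psi_1^{(N-1)}$. Clearly $\deg P_-=\eta_1(\nu)$. The equations show that all components of $e^{-x}\psi^{(N)}$ have the same degree and leading coefficients of the same sign. So $P_+\ne0$ and $\deg P_+=\eta_N(\nu)$.

Put $K_k=\ker(\partial-u_k)\cdots(\partial-u_1)\subset\mathcal F$, where $k\le r$ in type D. The indicial equations give the following, for the second item using that $\partial-u_1$ preserves degrees on $U$:

- the orders of $K_k$ at $0$ are $\eta_a(\gamma)+a-1$ for $1\le a\le k$;
- for $k<N$, the degrees of $K_k\cap U$ are $\eta_a(\nu)+a-2$ for $2\le a\le k$.

**Types A, B, C.** Here $\mathcal F=K_N$. Since $\sum\eta_a=0$, we get $\delta=0$. The listed degrees increase because $\nu^I$ is dominant, so $\mathcal F_k=K_k$. By Lemma 7 the listed orders also increase. Hence $\gamma$ is dominant.

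**Type D.** Here $N=2r$, $\eta_{N+1-a}=-\eta_a$, and $\eta_a(\rho)=a-r$ for $a\le r$. Put $c_a=\eta_a(\gamma+\rho)$ and $b_a=\eta_a(\nu+\rho)$. By hypothesis,
$$b_2<\dots<b_{r-1}<-|b_r|.$$
Let $\mathcal S_k$ be the span of $\psi^{(1)},\dots,\psi^{(k)}$. For $k<N$, let $\mathcal S_k^0$ be the span of $\psi^{(2)},\dots,\psi^{(k)}$.

In the variables $\phi_a=x^{\eta_a(\rho)}\psi_a$, the system is triangular and Fuchsian at $0$, with exponents $c_a$. On $\mathcal S^0_{N-1}$, the system for $(\phi_2,\dots,\phi_{N-1})$ is triangular and Fuchsian at $\infty$, with degrees $b_a$. No logarithms occur. Choosing bases adapted to order and to degree gives:

(i) $\mathcal S_k$ has a basis whose first components have orders at least $c_a+r-1$, for $1\le a\le k$;

(ii) $\mathcal S_k^0$ has a basis whose first components have degrees at most $b_a+r-2$, for $2\le a\le k$.

Call these bounds, for $\mathcal S_N$ and $\mathcal S^0_{N-1}$, the *expected* orders and degrees.

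If $\psi_1=0$, the equations show that $\psi_1=\dots=\psi_{r-1}=0$ and that $\psi_r=-\psi_{r+1}$ is a constant, which determines $\psi$. So the kernel of $\psi\mapsto\psi_1$ has dimension at most one. A nonzero kernel element is rational, lies in $\mathcal S^0_{N-1}$, and has order and degree $0$ in the variables $\phi$. If one exists, include it in both adapted bases and delete the corresponding expected order $r-1$ and degree $r-2$.

Substituting the expected values into the formula for $\delta$ gives $1$ if $\dim\mathcal F=2r$, and $0$ if $\dim\mathcal F=2r-1$. After sorting, the actual orders are at least the expected ones, and the actual degrees are at most the expected ones. The differences are integers. Since $\delta\ge0$, at most one entry deviates. Moreover $\delta\le1$, with equality only if $\dim\mathcal F=2r$ and no entry deviates.

The expected degrees $b_a+r-2$ with $2\le a\le r-1$ are the smallest in their list, and each appears in it once. A deviation in one of them would remove that value from the list of actual degrees. But all of them occur in $K_{r-1}\cap U$. Therefore $\mathcal F_k=K_k$ for $k\le r-1$.

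Suppose some $k\le r-1$ is bad. Then $\delta=1$, so all expected values are exact. The set $\{c_1,\dots,c_k\}$ does not consist of the $k$ smallest $c_a$. By symmetry, $\{c_1,\dots,c_{N-k}\}$ does not consist of the $N-k$ smallest. By (ii), the image of $\mathcal S_{N-k}$ is $\mathcal F_{N-k}$. By (i), the index $N-k$ is therefore bad too. This contradicts Lemma 7.

So $c_1<\dots<c_{r-1}$, and $K_{r-1}$ has the $r-1$ smallest orders of $\mathcal F$. Finally, $\mathcal F$ contains both spaces $\ker(\partial\mp u_r)(\partial-u_{r-1})\cdots(\partial-u_1)$, whose additional orders are $\pm c_r+r-1$. Hence $c_{r-1}<-|c_r|$, and $\gamma$ is dominant. ∎

**Proposition 9.** *Let all simple factors of $\mathfrak g$ be classical. For generic $\chi$, every admissible function of type $(\chi,\mu)$ has residue $\mu$ at $0$.*

*Proof.* We use induction on the rank, the case of rank zero being trivial. We may assume $\mathfrak g$ is simple.

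The set of regular $\chi$ where the assertion fails is constructible. By Lemma 6 and passage to limits, it is closed in the regular locus in the classical topology, hence Zariski closed there. So it suffices to find one regular $\chi$ outside it.

Take $\chi_\epsilon=\chi_0+\epsilon\xi$, where $\xi$ is a generic real element of the span of the $\alpha_i$, $i\in I$. Suppose that along a sequence of positive $\epsilon\to0$ there are admissible $u_\epsilon$ of type $(\chi_\epsilon,\mu)$ with some $y_i(0)=0$. Pass to limits
$$u=\lim u_\epsilon,\qquad\hat u(x)=\lim\epsilon^{-1}u_\epsilon^I(x/\epsilon).$$
Then $u$ is real and admissible of type $(\chi_0,\mu)$, and its residue at $0$ is not dominant. Write $u=\chi_0+\nu/x+\cdots$ at infinity. By Lemma 8, it is enough to prove that $\nu^I$ is dominant.

The roots of $y_k$ with $k\notin I$ stay bounded. Otherwise, recentring at such a root would give a function (4) whose coefficient of $1/x$ involves $\alpha_k$, contrary to Lemma 5(a). Thus $[u^I_\epsilon]$ is holomorphic outside a fixed disc, and $\hat u$ is admissible for $\mathfrak g_I$ with twist $\xi$.

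The residue $\hat\nu$ of $\hat u$ at $0$ belongs to a finite set independent of $\xi$. So $\hat\nu$ is dominant, by induction. Also $\nu^I=\hat\nu+\beta$, where $\beta$ is the sum of the colours of the roots $t$ with $t\to\infty$ and $\epsilon t\to0$. These colours all belong to $I$.

Form $q$ for $\mathfrak g_I$, and consider
$$\frac1{2\pi i}\oint x\,q(u_\epsilon^I)\,dx.$$
This integral is the same for all circles surrounding the fixed disc. On a fixed large circle it tends to $(\nu^I,\nu^I+2\rho^I)$. On $|x|=c/\epsilon$, with $c>0$ small, it tends to $(\hat\nu,\hat\nu+2\rho^I)$. Hence
$$(\beta,\beta)+2(\beta,\hat\nu+\rho^I)=0.$$
Since $\hat\nu$ is dominant, $\beta=0$. So $\nu^I=\hat\nu$ is dominant, as required. ∎

## 6. Roots do not collide

Call a pole *elementary* if its residue is minus a sum of pairwise orthogonal simple roots. Thus a pole $t\ne0$ is non-elementary exactly when it is a multiple root of some $y_i$, or a common root of $y_i$ and $y_j$ for adjacent nodes $i,j$.

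**Proposition 10.** *Let all simple factors of $\mathfrak g$ be classical. For generic $\chi$, all nonzero poles of all admissible functions of type $(\chi,\mu)$ are elementary.*

*Proof.* Again use induction on the rank. For regular $\chi$, let $X(\chi)\subset\mathbb C^\times$ be the set of nonzero non-elementary poles of these functions. It is finite by (O) and Lemma 6, and its graph is constructible. So for generic $\chi$ it has a constant number $d$ of elements, and their product is a nonzero rational function of $\chi$. Scaling gives $X(s\chi)=s^{-1}X(\chi)$, so this function is homogeneous of degree $-d$.

Suppose $d>0$. Then the function is not a polynomial, so it has a pole along an irreducible hypersurface. Let $\chi_*$ be a generic point of that hypersurface. Either $\chi_*$ is regular, or it is a generic point of a wall $\alpha^\perp$ with $\alpha>0$.

There are regular $\chi_\epsilon\to\chi_*$ and points $t_\epsilon\in X(\chi_\epsilon)$ with $t_\epsilon\to\infty$. Recentring at $t_\epsilon$ gives a limit $v$ as in (4), with $[v]=[\chi_*]$. It has a non-elementary pole, because multiple and common roots persist in the limit. In particular its coefficient of $1/x$ at infinity, $-\sum(\deg\bar y_i)\alpha_i$, is nonzero. By Lemma 5(a), $\chi_*$ is not regular. By Lemma 5(c),
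$$\sum_i(\deg\bar y_i)\alpha_i=\alpha.$$

In a classical root system, every positive root has coefficient $1$ at some simple root. Choose such a simple root $\alpha_i$ for $\alpha$, and translate $x$ so that $\bar y_i=x$. Let $J$ be the set of all other nodes. Then $v^J$ is admissible for $\mathfrak g_J$, of type $(\chi_*^J,\mu')$, with $\mu'$ in a finite set independent of $\chi_*$.

The projection from $\alpha^\perp$ to the span of the roots of $\mathfrak g_J$ is an isomorphism, since $(\omega_i,\alpha)\neq0$. So $\chi_*^J$ is generic. By induction, all nonzero poles of $v$ are elementary. By Proposition 9, the residue $w\cdot0$ of $v$ at $0$ is dominant for $\mathfrak g_J$.

Now $-w\cdot0$ is the sum of the $\ell(w)$ positive roots $\beta$ with $(w\rho,\beta)<0$. By dominance none of them is a root of $\mathfrak g_J$, so each involves $\alpha_i$. Since $\bar y_i=x$, we get $\ell(w)=1$. So the pole at $0$ is elementary too, a contradiction. ∎

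## 7. Proofs of Theorems 1 and 2

**Proposition 11.** *Let $\mathfrak g$ be classical, with one marked point $0$ of weight $\mu$. For generic $\chi$ and every weight $\nu$ of $V_\mu$, system (1) has exactly $\dim V_\mu[\nu]$ nondegenerate solutions of weight $\nu$.*

*Proof.* Choose a real regular $\chi$ satisfying Propositions 9 and 10. By (O) and Lemma 6, there are $\dim V_\mu$ admissible functions
$$u=\chi+\frac\mu x-\sum_a\frac{\beta_a}{x-t_a}.$$
All $t_a$ are nonzero elementary poles. Restrict to the node of $\beta_a$. Trivial monodromy says that $\exp\int\langle u,\beta_a^\vee\rangle$ has no residue at $t_a$. This is precisely $G_a(t)=0$. So we have $\dim V_\mu$ distinct solutions.

Let $\dot t$ lie in the kernel of the Jacobian matrix. Then $t+\epsilon\dot t$ solves (1) over $\mathbb C[\epsilon]/(\epsilon^2)$. Consider the corresponding $u$ over this ring, and apply (2) with $\alpha_i=\beta_a$ and $g=-1/(x-t_a-\epsilon\dot t_a)$. This removes the pole, and the new coefficient of $e_i$ is holomorphic by the Bethe equation. If several colours occur at one point, they are orthogonal and these gauge transformations commute. Hence $[u]$ is holomorphic on $\mathbb C^\times$. At $0$, conjugation by $x^\mu$ gives the form (3).

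We have obtained a tangent vector to $\mathrm{Op}(\chi,\mu)$, which vanishes by (O). By Lemma 5(a), the variation $-\sum\beta_a\dot t_a/(x-t_a)^2$ of $u$ vanishes. So $\dot t=0$, and all our solutions are nondegenerate.

By Lemma 4(a), for any $\chi$ there are at most $\dim V_\mu[\nu]$ nondegenerate solutions of weight $\nu$. Thus equality holds for every $\nu$ at our $\chi$, and then generically by openness. ∎

**Proof of Theorem 1.** We use the standard gluing argument of [RV, MV2]. Fix a twist $\xi$ satisfying Proposition 11 for all $\mu_k$. Take $\chi=0$ and $\lambda=\xi/\epsilon$. Divide the variables into $n$ groups, and in the $k$-th group substitute
$$t_a=z_k+\epsilon(z_k-z_0)\tau_a.$$
After multiplication by $\epsilon(z_k-z_0)$, the equations of that group become
$$(\xi,\beta_a)+\frac{(\mu_k,\beta_a)}{\tau_a}-\sum_{b\ne a,\ b\text{ in group }k}\frac{(\beta_a,\beta_b)}{\tau_a-\tau_b}=O(\epsilon).$$
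By the implicit function theorem, each $n$-tuple of nondegenerate one-point solutions deforms to a nondegenerate solution. Distinct tuples give distinct solutions for small $\epsilon\ne0$. Thus there are at least $\dim V[\nu]$ nondegenerate solutions of weight $\lambda+\nu$, for every weight $\nu$ of $V$. By openness, this holds for all $\lambda$ off a hypersurface $D=0$.

If such a $\lambda$ is dominant integral, the Bethe vectors are singular and linearly independent. Taking the coefficient of the highest vector of $V_\lambda$ gives the standard injection
$$\operatorname{Sing}(V_\lambda\otimes V)[\lambda+\nu]\hookrightarrow V[\nu]. \tag{7}$$
So the Bethe vectors form a basis. ∎

**Proof of Theorem 2.** For (a), use $\chi=\xi/\epsilon$ and $t_a=z_k+\epsilon\tau_a$. The limiting equations are the same. Conclude by openness and Lemma 4(a).

For (b), note that (7) sends $\mathbb B(t)$ to the weight function of $V$. By Theorem 1 and Lemma 4(b), the assertion holds whenever $\lambda$ and $\lambda+\nu$ are dominant integral and $D(\lambda)\ne0$. These $\lambda$ are Zariski dense. The set of $\lambda$ where the assertion holds is constructible, so it contains a nonempty Zariski-open set. ∎

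## 8. Minuscule modules

Let $\mu$ be minuscule. Then $V_\lambda\otimes V_\mu=\bigoplus V_{\lambda+\nu}$, where $\nu$ runs over the weights of $V_\mu$ with $\lambda+\nu$ dominant. We construct the Bethe roots by minimization, in the spirit of Stieltjes.

**Proposition 12.** *Place $\lambda$ at $0$ and $\mu$ at $1$, and let $\chi=0$. For each such $\nu$, system (1) has a nondegenerate solution of weight $\lambda+\nu$ with all $t_a\in(0,1)$.*

*Proof.* We may assume $\nu\ne\mu$. Choose a chain of weights $\mu=\nu_0,\dots,\nu_l=\nu$ with
$$\nu_a=\nu_{a-1}-\beta_a,\qquad\langle\nu_{a-1},\beta_a^\vee\rangle=1, \tag{8}$$
where the $\beta_a$ are simple roots. Let $\Omega\subset(0,1)^l$ be defined by $t_a>t_b$ whenever $a<b$ and $(\beta_a,\beta_b)\ne0$. This is a nonempty bounded open set. On it, (1) is the critical point equation of
$$\Phi=\prod_at_a^{-(\lambda,\beta_a)}(1-t_a)^{-(\mu,\beta_a)}\prod_{a<b}|t_a-t_b|^{(\beta_a,\beta_b)}.$$
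We show that $\Phi\to\infty$ at the boundary of $\Omega$. Then $\Phi$ has an interior minimum, which is nondegenerate by Lemma 4(b).

Given $t\in\Omega$, relabel so that
$$1=t_0>t_1\ge\dots\ge t_l>t_{l+1}=0.$$
This can be done by swapping adjacent orthogonal colours, so (8) remains valid. Write
$$\log\Phi=\sum_{0\le a<b\le l+1}\kappa_{ab}\log(t_a-t_b),\qquad\kappa_{0,l+1}=0,$$
omitting terms with $\kappa_{ab}=0$. For an interval $C$ of indices, let $E(C)$ be the sum of $\kappa_{ab}$ over the pairs in $C$.

*Claim: if $C$ contains a pair with $\kappa_{ab}\ne0$, then $E(C)<0$.*

Let $C\cap\{1,\dots,l\}=[a,b]$. For $j\in[a,b]$, we have by (8)
$$\langle\beta_a+\dots+\beta_{j-1},\beta_j^\vee\rangle=\langle\nu_{a-1},\beta_j^\vee\rangle-1\le0, \tag{9}$$
because $\mu$ is minuscule. Thus the pairs of variables contribute a nonpositive total.

If some colours in $[a,b]$ are not orthogonal, take the first $j$ such that $\beta_j$ is not orthogonal to an earlier one. The colours $\beta_a,\dots,\beta_{j-1}$ are pairwise orthogonal. None equals $\beta_j$, since that would make the left side of (9) equal to $2$. Hence (9) is strict for this $j$.

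Pairs containing an endpoint have nonpositive exponents. Moreover $\kappa_{01}=-(\mu,\beta_1)<0$. Also $\kappa_{l,l+1}=-(\lambda,\beta_l)<0$, because $\langle\nu,\beta_l^\vee\rangle=-1$ and $\lambda+\nu$ is dominant. This proves the claim. There are finitely many orderings and intervals, so in fact $E(C)\le-c$ for a fixed $c>0$.

For $s>0$, divide the indices into *$s$-clusters*: maximal intervals whose consecutive gaps $t_j-t_{j+1}$ are all less than $s$. Let $g_{ab}$ be the largest gap between $t_a$ and $t_b$. Then $g_{ab}\le t_a-t_b\le(l+1)g_{ab}$, and $a,b$ lie in the same $s$-cluster exactly when $s>g_{ab}$. Therefore, uniformly on $\Omega$,
$$\log\Phi=O(1)-\int_0^1\sum_{C\text{ an }s\text{-cluster}}E(C)\,\frac{ds}s\ \ge\ c\log\frac1{d(t)}-O(1),$$
where $d(t)=\min\{t_a-t_b:a<b,\ \kappa_{ab}\ne0\}$. At the boundary of $\Omega$ we have $d(t)\to0$. ∎

**Proof of Theorem 3.** For every dominant integral $\kappa$ and every allowed $\mu$, each summand of $V_\kappa\otimes V_\mu$ has multiplicity one. Each has a nondegenerate two-point solution, at the points $(0,1)$, with all coordinates nonzero. For minuscule $\mu$ this is Proposition 12. For the vector representation of type B it follows from the explicit solutions of [LMV, §3.5] and Lemma 4(b).

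We use induction on $n$, the case $n=0$ being trivial. Fix $z_0,\dots,z_{n-1}$ for which completeness holds, and put $z_n=1/\epsilon$. To a nondegenerate solution of weight $\kappa$ for these points, adjoin new variables $\tau_a/\epsilon$, and divide their equations by $\epsilon$. At $\epsilon=0$, the system splits into the old system and the two-point system for $(\kappa,\mu_n)$.

By the implicit function theorem, each pair of nondegenerate solutions deforms to a nondegenerate solution. Distinct pairs give distinct solutions for small $\epsilon\ne0$. Their total number is the number of irreducible summands of the full tensor product. Lemma 4(a) gives completeness at these points, and openness gives it for generic points. ∎

## References

[B] P. Boalch, *G-bundles, isomonodromy, and quantum Weyl groups*, Int. Math. Res. Not. 2002, no. 22.

[F] E. Frenkel, *Gaudin model and opers*, arXiv:math/0407524.

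[FFRe] B. Feigin, E. Frenkel, N. Reshetikhin, *Gaudin model, Bethe ansatz and critical level*, arXiv:hep-th/9402022.

[FFRy] B. Feigin, E. Frenkel, L. Rybnikov, *Opers with irregular singularity and spectra of the shift of argument subalgebra*, Duke Math. J. 155 (2010); arXiv:0712.1183.

[FFT] B. Feigin, E. Frenkel, V. Toledano Laredo, *Gaudin models with irregular singularities*, Adv. Math. 223 (2010); arXiv:math/0612798.

[L] K. Lu, *Perfect integrability and Gaudin models*, SIGMA 16 (2020), 132.

[LM] K. Lu, E. Mukhin, *On the Gaudin model of type G₂*, arXiv:1711.02511.

[LMV] K. Lu, E. Mukhin, A. Varchenko, *On the Gaudin model associated to Lie algebras of classical types*, arXiv:1512.08524.

[MTV] E. Mukhin, V. Tarasov, A. Varchenko, *Schubert calculus and representations of the general linear group*, J. Amer. Math. Soc. 22 (2009).

[MV1] E. Mukhin, A. Varchenko, *Critical points of master functions and flag varieties*, arXiv:math/0209017.

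[MV2] E. Mukhin, A. Varchenko, *Norm of a Bethe vector and the Hessian of the master function*, arXiv:math/0402349.

[MV3] E. Mukhin, A. Varchenko, *Multiple orthogonal polynomials and a counterexample to the Gaudin Bethe Ansatz Conjecture*, Trans. Amer. Math. Soc. 359 (2007), 5383–5418.

[MV4] E. Mukhin, A. Varchenko, *Quasi-polynomials and the Bethe Ansatz*, arXiv:math/0604048.

[R] L. Rybnikov, *A proof of the Gaudin Bethe Ansatz conjecture*, arXiv:1608.04625.

[RV] N. Reshetikhin, A. Varchenko, *Quasiclassical asymptotics of solutions to the KZ equations*, in Geometry, Topology, and Physics, International Press, 1995.

[SV] V. Schechtman, A. Varchenko, *Arrangements of hyperplanes and Lie algebra homology*, Invent. Math. 106 (1991).

[V1] A. Varchenko, *Bethe ansatz for arrangements of hyperplanes and the Gaudin model*, arXiv:math/0408001.

[V2] A. Varchenko, *Quantum integrable model of an arrangement of hyperplanes*, SIGMA 7 (2011), 032.
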